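\documentclass[a4paper,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sym}{\mathfrak{S}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\End}{End}
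\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\title[Components of generalised tautological sheaves]{The moduli components of generalised tautological sheaves on Hilbert schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, as schemes, the components of moduli spaces on Hilbert schemes of points which arise from a construction of Krug, Reede and Zhang, without assuming smoothness, local freeness or rectangular Young diagrams. When some of the moduli spaces on the surface coincide, these authors expect the component to be a blow-up of their product, or a finite quotient of one. We prove this if each space occurs at most twice, and show that it is false in general.
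\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

\subsection{Background}

Let $(S,H)$ be a smooth polarised complex projective surface and $n\geqslant 2$. Stable sheaves on $S$ give rise to stable sheaves on the Hilbert scheme $S^{[n]}$, and this is one of the few ways to find entire components of moduli spaces of sheaves in higher dimension. The basic examples are the tautological bundles \cite{Sta}. For K3 surfaces, related constructions were used by Markman \cite{Mar} and O'Grady \cite{OG1,OG2}.

Krug, Reede and Zhang \cite{KRZ} gave a common generalisation. By their main theorem \cite[Theorem 0.2]{KRZ}, a product $M_1\times\dots\times M_k$ of components of moduli spaces on $S$ is, after suitable twists, a connected component of a moduli space on $S^{[n]}$. They assume that the $M_j$ are smooth and projective, that they parametrise only vector bundles, and that certain Young diagrams are rectangular. They leave open what happens for torsion free sheaves and for other diagrams \cite[Remark 3.8]{KRZ}. If some of the $M_j$ coincide, they expect that a blow-up of the product, or a finite quotient of a blow-up, is a connected component \cite[Section 0.3]{KRZ}. This paper addresses these three problems.

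\subsection{Construction}

A \emph{stable} sheaf is always torsion free and slope stable. Let $M_S$ be the moduli scheme of $H$-stable sheaves on $S$. Let $H_0$ be the nef class on $S^{[n]}$ induced by $H$. We write $M_{S^{[n]}}$ for the moduli scheme of $\tilde H$-stable sheaves, where $\tilde H$ is \emph{any} rational ample class sufficiently close to $H_0$. How close it has to be depends only on the data $M_j$, $\lambda_j$, $W_j$ below.

Let $n=\lambda_1+\dots+\lambda_k$ with $\lambda_j\geqslant1$, let $W_j$ be an irreducible representation of $\sym_{\lambda_j}$, and put $\WW=W_1\otimes\dots\otimes W_k$. For stable sheaves $E_1,\dots,E_k$ on $S$ we set, following \cite{KRZ},
\[
G_\lambda^\WW(E_\bullet)\coloneqq\Ind_{\sym_{\lambda_1}\times\dots\times\sym_{\lambda_k}}^{\sym_n}\bigl((E_1^{\boxtimes\lambda_1}\boxtimes\dots\boxtimes E_k^{\boxtimes\lambda_k})\otimes\WW\bigr),\qquad
F_\lambda^\WW(E_\bullet)\coloneqq\Psi\bigl(G_\lambda^\WW(E_\bullet)\bigr).
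\]
Here $\Psi\colon \mathrm D^b_{\sym_n}(S^n)\to \mathrm D^b(S^{[n]})$ is the equivalence of \cite{BKR,Hai}, in the form of \cite{Kru}. The behaviour of $F_\lambda^\WW(E_\bullet)$ is governed by the following two properties.

\begin{condition}\label{cond}
Let $E_1,\dots,E_k$ be stable sheaves on $S$.
\begin{itemize}
\item[(A1)] The bundles $E_1^{\vee\vee},\dots,E_k^{\vee\vee}$ are pairwise non-isomorphic.
\item[(A2)] For all distinct indices $j_1,\dots,j_m$ with $m\geqslant2$,
\[
\Hom(E_{j_1},E_{j_2})\otimes\dots\otimes\Hom(E_{j_{m-1}},E_{j_m})\otimes\Ext^1(E_{j_m},E_{j_1})=0.
\]
\end{itemize}
If both hold, we call the collection \emph{admissible}.
\end{condition}

For a separated scheme $M$, let $M^{\langle d\rangle}\subset M^d$ be the subscheme cut out by the squares of the ideals of all pairwise diagonals. This is the scheme of infinitesimal $(d-1)$-simplices of \cite{BM}. Its underlying space is that of $M$, and its tangent space at $x$ is $(T_xM)^{\oplus d}$. We have $M^{\langle1\rangle}=M$. We also need the Hilbert square $M^{[2]}$ and its universal subscheme $M^{[1,2]}\subset M\times M^{[2]}$. For smooth $M$ we have $M^{[1,2]}=\Bl_\Delta(M\times M)$ and $M^{[2]}=M^{[1,2]}/\sym_2$.

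\subsection{Main results}

Let $d_j$ be the number of corners (removable boxes) of the Young diagram of $W_j$. Thus $d_j=1$ exactly when the diagram is rectangular.

\begin{theorem}\label{thm:A}
Let $M_1,\dots,M_k$ be arbitrary connected components of $M_S$, and let $W_1,\dots,W_k$ be arbitrary.
\begin{enumerate}
\item For all $[E_j]\in M_j$, the object $F_\lambda^\WW(E_\bullet)$ is a torsion free sheaf. It is $\tilde H$-stable if and only if \textup{(A1)} holds.
\item If \textup{(A1)} holds at every point of $M_1\times\dots\times M_k$, there is a natural morphism
\[
\varphi\colon M_1^{\langle d_1\rangle}\times\dots\times M_k^{\langle d_k\rangle}\longrightarrow M_{S^{[n]}}
\]
given on closed points by $E_\bullet\mapsto F_\lambda^\WW(E_\bullet)$. It is an open embedding if and only if \textup{(A2)} holds at every point. In that case, if the $M_j$ are projective, $\varphi$ is an isomorphism onto a connected component.
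\end{enumerate}
\end{theorem}

The $M_j$ may be singular or non-reduced. For smooth projective $M_j$ of positive dimension, we see that a non-rectangular diagram does not enlarge the component as a set, but makes it everywhere non-reduced. This decides between the two alternatives in \cite[Remark 3.8]{KRZ}.

If all slopes agree, (A2) follows from (A1). Admissibility can be achieved by twisting if $S$ has Picard rank at least $2$, or if at most one $M_j$ contains sheaves which are not locally free (Lemma \ref{lem:twist}). In particular Theorem \ref{thm:A} contains \cite[Theorem 0.2]{KRZ}. For torsion free sheaves on $\PP^2$, it can happen that no twist works (Remark \ref{rem:P2}).

Our second result confirms the expectation of Krug, Reede and Zhang when each moduli space occurs at most twice.

\begin{theorem}\label{thm:B}
Let $M_1,\dots,M_k$ be connected components of $M_S$ with $M_{2i-1}=M_{2i}$ for $i=1,\dots,s$ and no other coincidences. For $j\leqslant 2s$, assume that $M_j$ has positive dimension and parametrises vector bundles, and that $d_j=1$. Assume that the distinct members of every $E_\bullet\in\prod_jM_j$ form an admissible collection. Put $Y_i=M_{2i}^{[2]}$ if $W_{2i-1}$ and $W_{2i}$ have the same Young diagram, and $Y_i=M_{2i}^{[1,2]}$ otherwise. Then there is an open embedding
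\[
Y_1\times\dots\times Y_s\times\prod_{j>2s}M_j^{\langle d_j\rangle}\longrightarrow M_{S^{[n]}}
\]
which is given by $E_\bullet\mapsto F_\lambda^\WW(E_\bullet)$ away from the diagonals. If the $M_j$ are projective, it is an isomorphism onto a connected component.
\end{theorem}

With three equal factors, the expectation can fail.

\begin{theorem}\label{thm:C}
Let $M_1,\dots,M_k$ be smooth projective connected components of $M_S$ of positive dimension which parametrise vector bundles, and let all $d_j=1$. Assume that the distinct members of every $E_\bullet\in\prod_jM_j$ form an admissible collection. Suppose that $M_1=M_2=M_3$, that $\lambda_1=\lambda_2=\lambda_3=1$, and that $\Ext^1(E',E)\neq0$ for all $[E],[E']\in M_1$.

Then the connected component of $M_{S^{[n]}}$ containing the bundles $F_\lambda^\WW(E_\bullet)$ with pairwise non-isomorphic $E_j$ is reducible. In particular, it is not a finite quotient of a blow-up of $\prod_jM_j$.
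\end{theorem}

Section \ref{sub:example} gives examples on a K3 surface for every $n\geqslant3$. We do not treat triple coincidences with other $\lambda_j$, or polarisations far from $H_0$.

Besides \cite{KRZ}, the closest earlier results are the following. O'Grady allows one torsion free factor when $\lambda=(1,\dots,1)$, and computes the deformation space for $n=2$ on K3 surfaces \cite[Section 2]{OG1}. In \cite{OG2} he finds stable replacements for $n=2$ when one factor is spherical. A one-point blow-up of the dual abelian surface is shown in \cite{KRZ0} to be a moduli component on generalised Kummer varieties.

\subsection{Structure of the paper}

Section \ref{sec:gen} translates extensions of box products into modules over wreath products of noncommutative deformation algebras. Section \ref{sec:stab} derives stability on $S^{[n]}$ from a stability condition for these modules. We prove Theorem \ref{thm:A} in Section \ref{sec:moduli}, and Theorems \ref{thm:B} and \ref{thm:C} in Section \ref{sec:diag}.

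\section{Generalised tautological sheaves}\label{sec:gen}

We write $\Def$ for deformation functors on Artinian local $\CC$-algebras $(C,\fm)$. The completed local ring of a moduli scheme at a stable sheaf $F$ pro-represents $\Def(F)$ \cite[Theorem 4.5.1]{HL}.

\subsection{Torsion freeness}

Recall that $\Psi=q_*^{\sym_n}\circ Lp^*$, where $p\colon I^nS\to S^n$ and $q\colon I^nS\to S^{[n]}$ are the projections of the isospectral Hilbert scheme. By \cite{Hai}, the scheme $I^nS$ is integral and Cohen--Macaulay, and $q$ is finite and flat. In particular $\Psi$ preserves vector bundles.

\begin{lemma}\label{lem:tf}
Let $G$ be an equivariant sheaf on $S^n$ whose underlying sheaf is an iterated extension of box products of torsion free sheaves. Then $\Psi(G)$ is a torsion free sheaf. Moreover, $\Psi$ takes flat families of such sheaves to flat families, and $\Def(G)\cong\Def(\Psi(G))$.
\end{lemma}

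\begin{proof}
For the first claim, it suffices to show that $P=Lp^*(E_1\boxtimes\dots\boxtimes E_n)$ is a torsion free sheaf if the $E_i$ are torsion free. Each $E_i$ has a locally free resolution of length one, and all are locally free outside a finite set $\Sigma\subset S$.

Suppose the claim fails. Let $\xi$ be a generic point of the union of the supports of the $\mathcal H^i(P)$, $i<0$, and of the torsion of $\mathcal H^0(P)$. Let $e\geqslant1$ be the number of coordinates of $p(\xi)$ which lie in $\Sigma$. Then $P_\xi$ is represented by a complex of free modules in degrees $[-e,0]$. The punctual Hilbert scheme of length $l$ has dimension $l-1$ \cite{Bri}, so the subschemes having length at least $e$ along $\Sigma$ have codimension at least $e+1$ in $S^{[n]}$. Hence $\cO_\xi$ has depth at least $e+1$.

The negative cohomology of $P_\xi$ has finite length, so it vanishes by the acyclicity lemma \cite{PS}. By the Auslander--Buchsbaum formula, $\mathcal H^0(P)_\xi$ then has positive depth. Its torsion has finite length, so it vanishes too. This contradicts the choice of $\xi$.

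Both $\Psi$ and its inverse are integral functors, so they extend to equivalences over any base, compatibly with derived base change. A complex whose derived fibres are sheaves is a flat family of sheaves \cite[Lemma 3.31]{Huy}. This gives the remaining claims.
\end{proof}

\subsection{Extensions of box products}\label{sub:modules}

For a sheaf $E$ with $\End(E)=\CC$, let $\langle E\rangle$ be the category of iterated self-extensions of $E$. It is closed under kernels and cokernels, and $E$ is its only simple object \cite[1.2]{Rin}. Modules over topological algebras are assumed to be continuous and finite-dimensional. The algebra $A_E$ below is the usual noncommutative deformation algebra, and its construction by universal extensions is well known; see \cite{Kaw}.

\begin{lemma}\label{lem:nc}
For each stable sheaf $E$ on $S$ there are an inverse limit $A_E$ of finite-dimensional local algebras and an equivalence $\Gamma$ from $\langle E\rangle$ to $A_E$-modules, with the following properties.
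\begin{enumerate}
\item The completed abelianisation of $A_E$ is $\hat\cO_{M_S,[E]}$.
\item For $\EE=E_1\boxtimes\dots\boxtimes E_n$ with stable $E_i$, there is an equivalence $\Gamma$ from $\langle\EE\rangle$ to $A_{E_1}\otimes\dots\otimes A_{E_n}$-modules. It takes box products to tensor products and commutes with permutations of the factors.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $U_0=E$ and form the universal extensions
\[
0\to\Ext^1(U_l,E)^*\otimes E\to U_{l+1}\to U_l\to0.
\]
The long exact sequences show that $\Hom(U_l,E)=\CC$ for all $l$, and that the maps $\Ext^1(U_l,E)\to\Ext^1(U_{l+1},E)$ vanish. Hence $\Gamma=\varinjlim\Hom(U_l,-)$ is exact and faithful on $\langle E\rangle$, with $\Gamma(E)=\CC$. An exact faithful functor to finite-dimensional vector spaces is an equivalence onto the modules over its endomorphism algebra \cite[Theorem 1.10.1]{EGNO}. So we take $A_E=\End(\Gamma)=\varprojlim\Gamma(U_l)$.

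A deformation of $E$ over $C$ is an object of $\langle E\rangle$ with an action of $C$, whose reduction is $E$ and whose length is $\dim C$. Under $\Gamma$, these objects correspond to continuous homomorphisms $A_E\to C$. This proves (1).

For (2), let $(U_{i,l})_l$ be the tower of $E_i$, and put $\UU_l=U_{1,l}\boxtimes\dots\boxtimes U_{n,l}$. By the K\"unneth formula, $\Hom(\UU_l,\EE)=\CC$ and $\Ext^1(\UU_l,\EE)=\bigoplus_i\Ext^1(U_{i,l},E_i)$. So $\Gamma=\varinjlim\Hom(\UU_l,-)$ is again exact and faithful. It takes box products to tensor products and commutes with permutations. Its endomorphism algebra is $\varprojlim\Gamma(\UU_l)=\varprojlim\bigotimes_i\Gamma(U_{i,l})$, the completed tensor product of the $A_{E_i}$.
\end{proof}

We will use the following notation throughout. Let $E_1,\dots,E_l$ be pairwise non-isomorphic stable sheaves and $n=n_1+\dots+n_l$ with $n_j\geqslant1$. Put
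\[
\EE=E_1^{\boxtimes n_1}\boxtimes\dots\boxtimes E_l^{\boxtimes n_l},\quad \sym_\bn=\prod_j\sym_{n_j},\quad \Lambda_j=A_{E_j}^{\otimes n_j}\rtimes\sym_{n_j},\quad\Lambda=\bigotimes_j\Lambda_j.
\]
The inverse of $\Gamma$ gives an equivalence $\Phi$ from $\Lambda$-modules to $\sym_\bn$-equivariant sheaves with underlying sheaf in $\langle\EE\rangle$. We set
\[
G(N)=\Ind_{\sym_\bn}^{\sym_n}\Phi(N),\qquad F(N)=\Psi(G(N)).
\]
A representation $\WW$ of $\sym_\bn$ is a $\Lambda$-module on which the $A_{E_j}$ act through their residue fields. With this structure, $F(\WW)=F_\bn^\WW(E_\bullet)$.

Concretely, a module over $A^{\otimes m}\rtimes\sym_m$ is a representation $N$ of $\sym_m$ together with a homomorphism $A\to\End_{\sym_{m-1}}(N)$, $f\mapsto f_m$, such that
\begin{equation}\label{eq:comm}
[f_m,g_{m-1}]=0\qquad\text{for all }f,g\in A.
\end{equation}
Here and below, if an operator $y=y_m$ commutes with $\sym_{m-1}$, then $y_i$ denotes its conjugate by any permutation taking $m$ to $i$.

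\subsection{Families}\label{sub:families}

Let $M$ be a connected component of $M_S$ and $T$ a scheme of finite type. Let $\cN$ be an $\sym_m$-equivariant coherent sheaf on $M^m\times T$ which is flat over $T$ and whose support is finite over $T$. Choose a subscheme $Z\subset M\times T$, finite over $T$, such that $\cN$ is a sheaf on the fibre power $Z^m_T$.

Universal families exist \'etale locally on $M$, and a finite algebra over a strictly henselian local ring is a product of such rings. So, \'etale locally on $T$, there is a family $\cE$ on $S\times Z$ inducing $Z\to M$. It is unique up to a line bundle on $Z$, hence unique up to isomorphism locally on $T$. Let $\Phi(\cN)$ be the push-forward of $\cE^{\boxtimes m}\otimes\cN$ along $S^m\times Z^m_T\to S^m\times T$. As $\cE^{\boxtimes m}$ is flat over $Z^m_T$, this sheaf is flat over $T$ and compatible with base change.

The two meanings of $\Phi$ agree when $T$ is Artinian and $\cN$ is supported at $([E],\dots,[E])$. Indeed, we may then take $Z=Z_0\times T$ with $Z_0\subset M$ finite. We have $\Gamma(\cE_{Z_0}^{\boxtimes m})=\cO_{Z_0}^{\otimes m}$, and the exact functor $\Gamma$ commutes with tensoring by $\cN$ over this ring.

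Now suppose that sheaves $\cN_j$ of this kind on $M_j^{m_j}\times T$, with $\sum m_j=n$, are given locally on $T$ and up to local isomorphism. Applying $\Psi\circ\Ind$ to the box product of the $\Phi(\cN_j)$ gives flat families on $S^{[n]}$, \'etale locally on $T$. Their fibres form a bounded set. If the fibres are stable, the classifying maps glue to a morphism $T\to M_{S^{[n]}}$.

\section{Stability}\label{sec:stab}

We first compare slopes for $H_0$ and $\tilde H$, and then describe the subsheaves of $F(N)$ of maximal $H_0$-slope.

\subsection{Polarisations near $H_0$}

Let $2\delta$ be the class of the exceptional divisor of $S^{[n]}\to S^{(n)}$, and let $\mu_0$ denote the slope with respect to $H_0$. We say that a torsion free sheaf $F$ on $S^{[n]}$ has \emph{property} (S) if every saturated subsheaf $0\neq F'\subsetneq F$ satisfies
\[
\mu_0(F')<\mu_0(F)\qquad\text{or}\qquad\frac{c_1(F')}{\rk F'}-\frac{c_1(F)}{\rk F}\in\QQ_{<0}\cdot\delta.
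\]

\begin{lemma}\label{lem:pol}
All members of a bounded set of sheaves with property \textup{(S)} are $\tilde H$-stable for every ample class $\tilde H$ sufficiently close to $H_0$.
\end{lemma}

\begin{proof}
We may fix $c_1(F)$ and $r=\rk F$. Subsheaves of the second kind never destabilise, because $2\delta$ is effective. So let $\mu_0(F')<\mu_0(F)$, which gives $\mu_0(F')\leqslant\mu_0(F)-r^{-2}$. By boundedness, there is a line bundle $L$ such that every $F$ embeds in a direct sum of copies of $L$. Then $F'$ embeds in $L^{\oplus\rk F'}$, so $D=L-c_1(F')/\rk F'$ is an effective $\QQ$-divisor class.

Fix $0<c<1$. Write $\tilde H=H'-\eta\delta$, where $H'$ is pulled back from $S^{(n)}$ and $\eta>0$. Since $-\delta$ is ample over $S^{(n)}$, both terms of
\[
\tilde H-cH_0=\bigl(H'-\tfrac{1+c}2H_0\bigr)+\bigl(\tfrac{1-c}2H_0-\eta\delta\bigr)
\]
are nef if $\tilde H$ is close to $H_0$. Hence $D\cdot\tilde H^{2n-1}\geqslant c^{2n-1}D\cdot H_0^{2n-1}$, and so
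\[
\mu_{\tilde H}(F')-\mu_{\tilde H}(F)\leqslant\mu_{\tilde H}(L)-\mu_{\tilde H}(F)-c^{2n-1}\bigl(\mu_0(L)-\mu_0(F)+r^{-2}\bigr).
\]
The right side does not depend on $F$ or $F'$. It tends to $-r^{-2}$ as $(c,\tilde H)\to(1,H_0)$.
\end{proof}

\subsection{Stable modules give stable sheaves}

The relevant condition on modules is a stability condition in the sense of King \cite{Kin}.

\begin{definition}
For a module $N\neq0$ over $A_E^{\otimes m}\rtimes\sym_m$, let $\theta(N)$ be the trace of a transposition on $N$ divided by $\dim N$. Put $\theta=0$ if $m=1$. We call $N$ \emph{stable} if $\theta(N')<\theta(N)$ for all submodules $0\neq N'\subsetneq N$.
\end{definition}

Irreducible representations of $\sym_m$ are stable, and stable modules have only scalar endomorphisms.

\begin{proposition}\label{prop:stab}
Let $E_1,\dots,E_l$ satisfy \textup{(A1)}, and let $N=N_1\otimes\dots\otimes N_l$ with $N_j$ a stable $\Lambda_j$-module. Assume that $N_j$ is an irreducible representation of $\sym_{n_j}$ whenever $E_j$ is not locally free. Then $F(N)$ has property \textup{(S)}.
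\end{proposition}

\begin{proof}
Replacing each $E_j$ by $E_j^{\vee\vee}$ changes the torsion free sheaf $F(N)$ only in codimension at least $2$, which does not affect (S). So let $E_j$ be a vector bundle, of rank $r_j$.

Let $0\neq F'\subsetneq F(N)$ be saturated. As in \cite[Section 1]{Sta}, we pull $F'$ back to the complement of the diagonals in $S^n$ and extend it to a saturated equivariant subsheaf $G'\subset G(N)$. By \cite[Lemma 1.2]{Sta}, the slopes of $G'$ and $G(N)$ for the product polarisation are $n!\,\mu_0(F')$ and $n!\,\mu_0(F(N))$.

Box products of stable bundles are stable; see the proof of \cite[Proposition 2.3]{KRZ}. The bundles $g^*\EE$ for $[g]\in\sym_\bn\backslash\sym_n$ have the same slope. They are pairwise non-isomorphic, as one sees by restricting to the factors. Now $G(N)=\bigoplus_{[g]}g^*\Phi(N)$ is semistable, so we may assume that $G'$ has the same slope as $G(N)$.

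Choose a stable saturated subsheaf $G_1\subset G'$ of this slope. It is reflexive and maps non-trivially to some $g^*\EE$. Hence $G_1\cong g^*\EE$, and $G_1$ lies in the summand $g^*\Phi(N)$, with quotient in $\langle g^*\EE\rangle$. Dividing by $G_1$ and repeating, we see that $G'$ is a direct sum of subobjects of the $g^*\Phi(N)$ in $\langle g^*\EE\rangle$. By equivariance, $G'=G(N')$ for a submodule $0\neq N'\subsetneq N$. The subbundle $F(N')$ agrees generically with $F'$, so $F'=F(N')$.

We now use \cite[Proposition 4.3]{KRZ}: if $G$ is an equivariant bundle with $c_1(G)=D_{S^n}$, then $c_1(\Psi(G))=D_{S^{[n]}}-r^-\delta$. Here $D_{S^n}$ and $D_{S^{[n]}}$ are the classes induced by a divisor $D$ on $S$, and $r^-$ is the rank of the $(-1)$-eigenbundle of $(1\,2)$ along its fixed locus. We compute $r^-$ at a point of the small diagonal. There the fibre of $G(N')$ is the representation $\Ind_{\sym_\bn}^{\sym_n}\bigl(\bigotimes_j(\CC^{r_j})^{\otimes n_j}\otimes N'\bigr)$. The formula for an induced character gives
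\begin{equation}\label{eq:c1}
\frac{c_1(F(N'))}{\rk F(N')}=\Bigl(\sum_j\frac{n_j\,c_1(E_j)}{n\,r_j}\Bigr)_{S^{[n]}}-\frac\delta2+\frac\delta2\sum_j\frac{n_j(n_j-1)}{n(n-1)\,r_j}\,\theta_j(N'),
\end{equation}
where $\theta_j(N')$ is the value of $\theta$ on the restriction of $N'$ to $\Lambda_j$. The same formula holds for $N$.

As a $\Lambda_j$-module, $N$ is a direct sum of copies of the stable module $N_j$. So $\theta_j(N')\leqslant\theta_j(N)$, with equality only if $N'$ is preserved by $\End_\CC(N_j)$. Since $N'$ is not preserved by $\End_\CC(N)$, one of these inequalities is strict, necessarily with $n_j\geqslant2$. Now \eqref{eq:c1} gives (S).
\end{proof}

\section{Moduli spaces of generalised tautological sheaves}\label{sec:moduli}

In this section we compute $\Def(F(N))$ and deduce Theorem \ref{thm:A}.

\subsection{Admissible collections}

Under (A1), a non-zero map $E_i\to E_j$ with $i\neq j$ forces $\mu_H(E_i)<\mu_H(E_j)$. Indeed, for equal slopes it would induce an isomorphism of double duals. In particular, (A1) implies (A2) if all slopes agree.

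\begin{lemma}\label{lem:adm}
Let $E_1,\dots,E_l$ satisfy \textup{(A1)}.
\begin{enumerate}
\item If \textup{(A2)} holds, then $\Def(N)\cong\Def(F(N))$ for every $\Lambda$-module $N$.
\item If \textup{(A2)} fails, then for every representation $\WW\neq0$ of $\sym_\bn$, the map $\Def(\WW)\to\Def(F(\WW))$ is not surjective on tangent spaces.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $g\notin\sym_\bn$. For each position at which $\EE$ has the factor $E_j$ and $g^*\EE$ has a different factor $E_{j'}$, draw an arrow $j\to j'$. Every vertex has as many incoming as outgoing arrows. So the non-empty set of arrows splits into cycles without repeated vertices. By comparing slopes, each cycle contains an arrow with $\Hom(E_j,E_{j'})=0$.

The K\"unneth formula gives $\Hom(\EE,g^*\EE)=0$. It also shows that $\Ext^1(\EE,g^*\EE)\neq0$ is possible only if there is a single cycle, with non-zero $\Ext^1$ along one arrow and non-zero $\Hom$ along all others. This is excluded by (A2).

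Hence every iterated extension of the sheaves $g^*\EE$ is canonically a direct sum of objects of the categories $\langle g^*\EE\rangle$. It follows that $N\mapsto G(N)$ is an exact equivalence onto a subcategory of equivariant sheaves which is closed under extensions. A deformation over $C$ is an iterated self-extension with an action of $C$, and flatness is a condition on its length. So $\Def(N)\cong\Def(G(N))$, and we conclude by Lemma \ref{lem:tf}.

(2) By adjunction and Mackey's formula,
\[
\Ext^1(F(\WW),F(\WW))=\bigoplus_{[g]\in\sym_\bn\backslash\sym_n/\sym_\bn}\Ext^1\bigl(\EE\otimes\WW,g^*(\EE\otimes\WW)\bigr)^{\sym_\bn\cap g^{-1}\sym_\bn g}.
\]
The tangent space of $\Def(\WW)$ is the summand of the identity. Let $j_1,\dots,j_m$ violate (A2), and choose one position of each $E_{j_i}$ in $\EE$. Let $g$ permute these positions cyclically so that the arrows are $j_1\to\dots\to j_m\to j_1$. Then $\sym_\bn\cap g^{-1}\sym_\bn g$ fixes the chosen positions and commutes with $g$. Take a non-zero element of the tensor product in (A2), and tensor it with the identities of $\WW$ and of the other factors. This gives a non-zero invariant class in the summand of $g$.
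\end{proof}

\begin{lemma}\label{lem:twist}
Let $M_1,\dots,M_k$ be connected components of $M_S$. Assume that $S$ has Picard rank at least $2$, or that $M_1,\dots,M_{k-1}$ parametrise vector bundles. After twisting the $M_j$ by suitable line bundles, every $E_\bullet\in\prod_jM_j$ is admissible. This remains true if several distinct members are taken from those $M_j$ which parametrise vector bundles.
\end{lemma}

\begin{proof}
In the first case, choose a divisor $D$ with $D\cdot H=0$ and $D^2<0$. By boundedness there is a line bundle $L$ such that, for all $E$ in the $M_j$, the sheaf $E\otimes L$ is globally generated and $E^{\vee\vee}$ embeds in a sum of copies of $L$. A non-zero map $E\to E'^{\vee\vee}(mD)$ then makes $2L+mD$ effective. This is impossible for $|m|\gg0$, as one sees by intersecting with the ample classes $H\pm\eta D$ for a small $\eta>0$. So twist $M_j$ by $jmD$ with $m\gg0$. Then (A1) holds, and there are no non-zero maps between distinct members.

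In the second case, twist $M_j$ by $jmH$ with $m\gg0$. The slopes then increase with $j$, which gives (A1). For $[E]\in M_i$ and $[E']\in M_j$ with $i<j$, we have $\Ext^1(E',E)=H^1(E^\vee\otimes E'\otimes\omega_S)^*=0$. This gives (A2), because slopes increase along non-zero maps.
\end{proof}

\begin{remark}\label{rem:P2}
On $\PP^2$, let $M_1$ and $M_2$ consist of the twisted ideal sheaves of points $I_x$ and $I_y(m)$. For $m=0$, (A1) fails. For $m>0$ we have $\Hom(I_x,I_y(m))\neq0$, and $\Ext^1(I_y(m),I_x)$ contains $\Hom(I_y(m),\CC_x)\neq0$. So (A2) fails, and the case $m<0$ is symmetric. By Theorem \ref{thm:A}, the statement of \cite[Theorem 0.2]{KRZ} does not extend verbatim to torsion free sheaves.
\end{remark}

\subsection{Deformations of modules}

We first reduce to the case of a single factor.

\begin{lemma}\label{lem:prod}
Let $N_1,N_2$ be modules over algebras $\Lambda_1,\Lambda_2$ having only scalar endomorphisms. The tensor product gives $\Def(N_1)\times\Def(N_2)\cong\Def(N_1\otimes N_2)$.
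\end{lemma}

\begin{proof}
As a $\Lambda_i\otimes C$-module, a tensor product of deformations is a direct sum of copies of its $i$-th factor. So the map is injective by the Krull--Schmidt theorem.

We prove surjectivity by induction on $\dim C$. Let $0\neq\eta\in\fm$ with $\eta\fm=0$, and let $\rho$ be a deformation over $C$ which is a tensor product modulo $\eta$. Lift the two factors to linear maps $\rho_i\colon\Lambda_i\to\End_\CC(N_i)\otimes C$. For $a\in\Lambda_1$ and $b\in\Lambda_2$ write
\[
\rho(a)=\rho_1(a)\otimes1+\eta\,\xi(a),\qquad\rho(b)=1\otimes\rho_2(b)+\eta\,\zeta(b).
\]
Since $\rho(a)$ and $\rho(b)$ commute, $[1\otimes b,\xi(a)]=[a\otimes1,\zeta(b)]$. After replacing the $\Lambda_i$ by finite-dimensional quotients, this says that $(\xi,\zeta)$ is a $1$-cocycle in $P_1\otimes P_2$, where $P_i$ is the two-term complex
\[
\End_\CC(N_i)\to\Hom_\CC(\Lambda_i,\End_\CC(N_i)),\qquad u\mapsto[-,u].
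\]
We have $H^0(P_i)=\CC\cdot\id$. By the K\"unneth formula, $(\xi,\zeta)$ is cohomologous to a pair $(\xi_1\otimes1,1\otimes\zeta_2)$. So after conjugation by some $1+\eta u$, each $\Lambda_i$ acts on the $i$-th tensor factor only.
\end{proof}

Let $W$ be an irreducible representation of $\sym_m$ whose diagram has $d$ corners. By the branching rule, $\End_{\sym_{m-1}}(W)$ has a basis of orthogonal projections $P^1_m,\dots,P^d_m$, one for each corner. This count also underlies the role of rectangles in \cite{EM,KRZ}. The next lemma gives the equations as well.

\begin{lemma}\label{lem:corner}
Let $f^c,g^c$, for $1\leqslant c\leqslant d$, be elements of a commutative $\CC$-algebra. Then $\sum_cf^cP^c_m$ and $\sum_cg^cP^c_{m-1}$ commute if and only if $(f^c-f^{c'})(g^c-g^{c'})=0$ for all $c,c'$.
\end{lemma}

\begin{proof}
Both operators act on the multiplicity spaces of $W$ for $\sym_{m-2}$. These are one-dimensional, except for one plane for each pair of corners $c\neq c'$. On this plane $P^c_m$ is a projection $P$ of rank one, $P^{c'}_m=1-P$, and the other projections vanish. With $\tau=(m-1\;\,m)$, the commutator on the plane is
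\[
(f^c-f^{c'})(g^c-g^{c'})\,[P,\tau P\tau].
\]
By Young's orthogonal form \cite{OV}, in an eigenbasis of $P$ the matrix of $\tau$ has diagonal entries $\pm1/e$ and off-diagonal entries $\sqrt{1-e^{-2}}$. Here $e$ is the difference of the contents of the two corners. As $|e|\geqslant2$, all entries are non-zero, and so $[P,\tau P\tau]\neq0$.
\end{proof}

Let $M$ be a connected component of $M_S$, and let $z_1,\dots,z_d\colon T=M^{\langle d\rangle}\to M$ be the projections. For a local function $f$ on $M$ put
\begin{equation}\label{eq:NW}
f_i=\sum_c z_c^*(f)\,P^c_i\in\End(W\otimes\cO_T).
\end{equation}
By Lemma \ref{lem:corner}, these operators commute. They turn $W\otimes\cO_T$ into a sheaf $\cN_W$ on $M^m\times T$ as in Section \ref{sub:families}.

\begin{proposition}\label{prop:defW}
For $[E]\in M$, the family $\cN_W$ identifies the completion of $M^{\langle d\rangle}$ at $[E]$ with the deformation functor of the $A_E^{\otimes m}\rtimes\sym_m$-module $W$.
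\end{proposition}

\begin{proof}
The representation underlying a deformation over $C$ is $W\otimes C$, and its automorphisms are scalars. So a deformation is a continuous homomorphism $A_E\to\End_{\sym_{m-1}}(W)\otimes C=C^d$ satisfying \eqref{eq:comm}. By Lemma \ref{lem:nc}(1), a homomorphism to $C^d$ is a $d$-tuple of $C$-valued points of $M$ centred at $[E]$. By Lemma \ref{lem:corner}, condition \eqref{eq:comm} says that this tuple lies in $M^{\langle d\rangle}$.
\end{proof}

\subsection{An isomorphism between moduli spaces}

It remains to distinguish closed points.

\begin{lemma}\label{lem:inj}
In the situation of Proposition \ref{prop:stab}, the sheaf $F(N)$ determines the triples $(E_j,n_j,N_j)$ up to order and isomorphism.
\end{lemma}

\begin{proof}
It determines $G(N)$, because $\Psi$ is an equivalence. The underlying sheaf of $G(N)$ is Gieseker semistable, with stable factors $g^*\EE$. Restricting these to general copies of $S$ in $S^n$ recovers the pairs $(E_j,n_j)$. There are no non-zero maps between different categories $\langle g^*\EE\rangle$, so the summand $\Phi(N)$ is determined, and with it $N$. Finally, $N_j$ is the only indecomposable summand of the restriction of $N$ to $\Lambda_j$.
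\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
(1) Torsion freeness is Lemma \ref{lem:tf}. The sheaves $F_\lambda^\WW(E_\bullet)$ form a bounded set by Section \ref{sub:families}. Those satisfying (A1) are stable by Proposition \ref{prop:stab} and Lemma \ref{lem:pol}. If $E_i^{\vee\vee}\cong E_j^{\vee\vee}$ with $i\neq j$, then $F_\lambda^\WW(E_\bullet)^{\vee\vee}=F_\lambda^\WW(E_\bullet^{\vee\vee})$ is decomposable, because the representation of $\sym_{\lambda_i+\lambda_j}$ induced from $W_i\otimes W_j$ is reducible. So $F_\lambda^\WW(E_\bullet)$ is not stable.

(2) Section \ref{sub:families}, applied to the sheaves $\cN_{W_j}$, gives $\varphi$. By Proposition \ref{prop:defW} and Lemma \ref{lem:prod}, its completion at a closed point is the map $\Def(\WW)\to\Def(F(\WW))$. By Lemma \ref{lem:adm}, $\varphi$ is \'etale at this point if and only if (A2) holds there.

The $M_j$ are pairwise distinct by (A1), so $\varphi$ is injective on closed points by Lemma \ref{lem:inj}. An \'etale morphism of complex schemes of finite type which is injective on closed points is an open embedding. If the $M_j$ are projective, the image is also closed, and it is connected.
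\end{proof}

\section{Coinciding moduli spaces}\label{sec:diag}

To extend $\varphi$ across a diagonal we need a stable limit of the modules in question. We construct it as an analogue, for symmetric groups, of the fusion product of Feigin and Loktev \cite{FL}.

\subsection{Two rectangles}\label{sub:rect}

Let $W$ and $W'$ have the diagrams $(a^h)$ and $(a'^{\,h'})$, where $h\geqslant h'$. Their corners have contents $\gamma=a-h$ and $\gamma'=a'-h'$. Put $m=ah+a'h'$ and $b=\min(a,a')$, and let $R$ be the representation of $\sym_m$ induced from $W\otimes W'$. By the Littlewood--Richardson rule, see \cite[Theorem 2.4]{Oka}, we have $R=\bigoplus_\sigma R_\sigma$. Here $\sigma$ runs through the partitions contained in $(b^{h'})$, and $R_\sigma$ is irreducible with diagram
\[
\kappa(\sigma)=(a+a'-\sigma_{h'},\dots,a+a'-\sigma_1,\underbrace{a,\dots,a}_{h-h'},\sigma_1,\dots,\sigma_{h'}).
\]
We give $R_\sigma$ the degree $|\sigma|$.

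We call the non-zero multiplicity spaces of $R$ for $\sym_{m-1}$ \emph{blocks}. The block of a diagram $\pi$ has a basis indexed by the $\sigma$ with $\pi\subset\kappa(\sigma)$. So there is one two-dimensional block for each pair $\sigma\subset\sigma'$ differing by one box, and all other blocks are one-dimensional. Every $y\in\End_{\sym_{m-1}}(R)$ is therefore a sum $y^++y^0+y^-$ of parts of degrees $1,0,-1$.

The Jucys--Murphy element $J=\sum_{i<m}(i\;m)$ is diagonal on each block, and its entries are the contents of the boxes $\kappa(\sigma)/\pi$ \cite{OV}. If $\sigma'/\sigma$ is the box in row $i$ and column $j$, the entries at $\sigma$ and $\sigma'$ are $c=a+a'-h'+i-j$ and $c'=j-i-h$. Hence
\begin{equation}\label{eq:contents}
c+c'=\gamma+\gamma',\qquad c>\max(\gamma,\gamma'),\qquad c>c'.
\end{equation}

As an induced representation, $R$ is also a direct sum of subspaces indexed by the subsets $I\subset\{1,\dots,m\}$ with $ah$ elements. Fix an invariant Hermitian product making them orthogonal. Let $\eps_i$ act on the summand of $I$ by $1$ if $i\in I$, and by $-1$ otherwise. The $\eps_i$ are commuting self-adjoint involutions with $\sum_i\eps_i=ah-a'h'$. Put $\eps=\eps_m$.

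On the summand of $I$, the transposition $(i\;m)$ preserves the eigenvalue of $\eps$ exactly if $i$ and $m$ both lie in $I$ or both lie outside $I$. The sum of these transpositions is a Jucys--Murphy element for $W$ or $W'$, so it acts by $\gamma$ or $\gamma'$. This means that
\begin{equation}\label{eq:JM}
J+\eps J\eps=(\gamma+\gamma')+(\gamma-\gamma')\eps.
\end{equation}

\begin{lemma}\label{lem:rect}
The operators $\eps_i^+$ commute and have square zero. Moreover:
\begin{enumerate}
\item The operator $\eps^+$ is non-zero on every two-dimensional block, and $R_\emptyset$ generates $R$ under the $\eps_i^+$.
\item If a subrepresentation $0\neq N'\subsetneq R$ is preserved by $\eps^+$, then $\theta(N')<\theta(R)$.
\item Every $y\in\End_{\sym_{m-1}}(R)$ commuting with $\eps_1^+,\dots,\eps_{m-1}^+$ lies in $\CC\oplus\CC\eps^+$.
\item The $y\in\End_{\sym_{m-1}}(R)$ of degree $0$ for which $(2J-\gamma-\gamma')y$ and $\sum_iy_i$ are scalars are the multiples of $\eps^0$. We have $\eps^0=0$ if and only if the two rectangles are equal.
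\item Let $C$ be Artinian local, and let $y\in\End_{\sym_{m-1}}(R)\otimes C$ be a lift of $\eps^+$ of degree $1$. If the $y_i$ commute and have square zero, then $y$ is conjugate to $\eps^+$ by an $\sym_m$-automorphism of $R\otimes C$ lifting the identity.
\end{enumerate}
\end{lemma}

\begin{proof}
The first claim is the part of degree $2$ of $[\eps_i,\eps_j]=0$ and $\eps_i^2=1$.

(1) If $\eps^+$ vanishes on such a block, then the self-adjoint operator $\eps$ is diagonal on it. Then \eqref{eq:JM} gives $c\in\{\gamma,\gamma'\}$, contradicting \eqref{eq:contents}. So a subrepresentation which is preserved by $\eps^+$ and contains $R_\sigma$ also contains $R_{\sigma'}$ for all $\sigma'\supset\sigma$. This applies to the subspace generated by $R_\emptyset$.

(2) Let $\Pi$ be the equivariant projection onto $N'$. By symmetry,
\[
\tr(\Pi J)=(m-1)\theta(N')\dim N',\qquad m\tr(\Pi\eps)=(ah-a'h')\dim N'.
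\]
Write $2J=(J+\eps J\eps)+(J-\eps J\eps)$ and use \eqref{eq:JM}, for both $N'$ and $R$. We obtain
\[
2(m-1)\bigl(\theta(N')-\theta(R)\bigr)\dim N'=\tr\bigl(\Pi(J-\eps J\eps)\bigr).
\]
The operator $J-\eps J\eps$ vanishes on one-dimensional blocks. On the block of $\sigma\subset\sigma'$, let $\beta\neq0$ be an off-diagonal entry of $\eps$ in an orthonormal eigenbasis of $J$. The diagonal entries of $J-\eps J\eps$ are $|\beta|^2(c-c')>0$ at $\sigma$ and $-|\beta|^2(c-c')$ at $\sigma'$. By the proof of (1), no block contributes positively to the trace. A minimal $\sigma'$ with $R_{\sigma'}\subset N'$ is non-empty, and gives a negative contribution.

(3) We may assume that $y$ is homogeneous. Since $\sum_i\eps_i^+=0$, it commutes with all $\eps_i^+$, so by (1) it is determined by its restriction to $R_\emptyset$. In degree $-1$ this restriction is zero. In degree $1$ it lies in the one-dimensional space $\Hom_{\sym_{m-1}}(R_\emptyset,R_{(1)})$.

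In degree $0$ we must show that it is a scalar. This is clear if $h=h'$, as $\kappa(\emptyset)$ is then a rectangle. Otherwise $\kappa(\emptyset)$ has two corners, and the kernel of $\eps_i^+$ on $R_\emptyset$ is the image of the projection $P_i^2$ of the lower corner. If $y|_{R_\emptyset}$ is not a scalar, then $P^2_m$ is a linear combination of $y|_{R_\emptyset}$ and the identity. So $P^2_m$ preserves the image of $P^2_{m-1}$. These two orthogonal projections then commute, contradicting Lemma \ref{lem:corner}.

(4) Call the two scalars $u$ and $w$. Suppose $u=0$. Distinct corners have distinct contents, so on each $R_\sigma$ the operator $y$ is supported on at most one corner. Its trace on $R_\sigma$ is $w\dim R_\sigma/m$. Thus $y=0$ if $u=w=0$. If $2J-\gamma-\gamma'$ is invertible, then $u$ determines $y$, and otherwise $u=0$. So the space of solutions has dimension at most one.

Multiplying \eqref{eq:JM} by $\eps$ and taking parts of degree $0$ shows that $\eps^0$ is a solution, with $(u,w)=(\gamma-\gamma',ah-a'h')$. This pair is non-zero if the rectangles differ. If they are equal, evaluating any solution on the summands with diagrams $((2a)^h)$ and $(a^{2h})$ gives $mu=2aw=-2hw$. Hence $u=w=0$ and $y=0$.

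(5) Let $Q=\CC[x_1,\dots,x_m]/(x_1^2,\dots,x_m^2)\otimes R_\emptyset$. Its part $Q_e$ of degree $e$ is induced from the restriction of $R_\emptyset$ to $\sym_{m-e}\times\sym_e$. For $|\sigma|=e$, the multiplicity of $R_\sigma$ in $Q_e$ is therefore
\[
\sum_{|\pi|=m-e}\langle s_{\kappa(\emptyset)/\pi},s_{\kappa(\sigma)/\pi}\rangle,
\]
in terms of skew Schur functions. Only $\pi=\kappa(\emptyset)\cap\kappa(\sigma)$ contributes. The two skew shapes are then $\sigma$ rotated by $180^\circ$ and a translate of $\sigma$. Both have Schur function $s_\sigma$, so the multiplicity is one.

By (1) and Nakayama's lemma, each of the systems $(y_i)$ and $(\eps_i^+)$ defines a graded equivariant surjection $Q\otimes C\to R\otimes C$. In degree $e$, both kernels must be the sum of the isotypic components other than those of the $R_\sigma$ with $|\sigma|=e$. So the two surjections differ by an automorphism of $R\otimes C$, which has the required properties.
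\end{proof}

\subsection{Two equal factors}

Let $M$ be a connected component of $M_S$. Put $Y=M^{[2]}$ if the two rectangles are equal, and $Y=M^{[1,2]}$ otherwise. Let $\cZ\subset M\times Y$ be the universal subscheme of length two. Locally on $Y$ we have $\cO_\cZ=\cO_Y[x]/(x^2-v)$, where the trace free generator $x$ is unique up to a unit. If $Y=M^{[1,2]}$, let $t$ be the value of $x$ at the marked point, so that $v=t^2$. On $R\otimes\cO_Y$ we define
\begin{equation}\label{eq:fusion}
x_i=\eps_i^++t\,\eps_i^0+v\,\eps_i^-.
\end{equation}
For $Y=M^{[2]}$ the middle term is absent, in accordance with Lemma \ref{lem:rect}(4).

If $v=t^2$ is invertible, then $x_i=t^{-\deg}(t\eps_i)\,t^{\deg}$. Hence $[x_i,x_j]=0$ and $x_i^2=v$ hold as polynomial identities. So \eqref{eq:fusion} defines, locally on $Y$, an equivariant sheaf $\cN_{W,W'}$ on $\cZ^m_Y$. Multiplying $x$ by a unit $u$ changes it by the isomorphism $u^{\deg}$, so Section \ref{sub:families} applies.

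Over the locus of reduced subschemes $\{E,E'\}$, the conjugation by $t^{\deg}$ shows that $\Phi(\cN_{W,W'})$ is \'etale locally the family $G^{W\otimes W'}_{(ah,a'h')}(E,E')$. At a non-reduced subscheme $Z$ supported at $[E]$, the fibre of $\cN_{W,W'}$ is an $A_E^{\otimes m}\rtimes\sym_m$-module $N_Z$. Its underlying representation is $R$, and $A_E$ acts through $\cO_Z=\CC[x]/(x^2)$ with $x_i=\eps_i^+$.

\begin{proposition}\label{prop:defZ}
The module $N_Z$ is stable and determines $Z$. The family $\cN_{W,W'}$ identifies the completion of $Y$ at $Z$ with $\Def(N_Z)$.
\end{proposition}

\begin{proof}
Stability is Lemma \ref{lem:rect}(2). Since $\eps^+\neq0$, the algebra $\cO_\cZ$ acts faithfully in the last position after any base change. So the module determines the subscheme. For different rectangles it also determines $t$, since $x_m^0=t\eps^0$ is unchanged by $\sym_m$-automorphisms. It remains to show that every deformation $\cN=R\otimes C$ of $N_Z$ has the form \eqref{eq:fusion}.

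Lift $x$ to $A_E$. We claim that
\begin{equation}\label{eq:commutant}
\{y\in\End_{\sym_{m-1}}(R)\otimes C\mid[y,x_i]=0\text{ for }i<m\}=C\oplus Cx_m.
\end{equation}
The right side is contained in the left. If $y$ lies in the left side and vanishes modulo $\fm^e$, then Lemma \ref{lem:rect}(3) applies to its class modulo $\fm^{e+1}$. Subtracting an element of $C\oplus Cx_m$ makes this class zero, and the claim follows by induction.

By \eqref{eq:commutant}, the algebra $A_E\otimes C$ acts in the last position through the commutative quotient $C\oplus Cx_m$. By Lemma \ref{lem:nc}(1), this quotient defines a deformation of $Z$ in $M$. Adding an element of $\fm$ to $x$, we may assume $x_i^2=v\in\fm$. The operators $x_i^+$ then commute and have square zero. By Lemma \ref{lem:rect}(5), we may assume $x_i^+=\eps_i^+$.

Consider the operators
\[
\sum_ix_i\qquad\text{and}\qquad x_mJ+Jx_m=\sum_{i<m}(x_i+x_m)(i\;m).
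\]
They commute with $\sym_{m-1}$. They also commute with all $x_j$, because $x_i^2=x_m^2$. So they lie in $C\oplus Cx_m$. The first commutes with $\sym_m$, so it has degree $0$ and is a scalar. By \eqref{eq:contents}, the part of degree $1$ of the second is $(\gamma+\gamma')\eps^+$, so the second differs from $(\gamma+\gamma')x_m$ by a scalar.

Taking parts of degree $0$, we see that $\sum_ix_i^0$ and $(2J-\gamma-\gamma')x_m^0$ are scalars. These are linear conditions over $\CC$, so Lemma \ref{lem:rect}(4) gives $x_m^0=t\eps^0$ for some $t\in\fm$.

If the rectangles differ, there is a one-dimensional block. Indeed, each of $R_\emptyset$ and $R_{(b^{h'})}$ meets exactly one two-dimensional block, and one of their diagrams has two corners. On a one-dimensional block we have $\eps^0=\pm1$, so $x_m^2=v$ gives $t^2=v$. Thus $t$ defines a marked point.

Finally, $x_m^+$ has an invertible entry on each two-dimensional block. So the equation $x_m^2=v$ determines $x_m^-$ from $x_m^+$, $x_m^0$ and $v$. The operator \eqref{eq:fusion} satisfies the same equation, and hence $x_m^-=v\eps^-$.
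\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Apply Section \ref{sub:families} to the sheaves $\cN_{W_{2i-1},W_{2i}}$ for $i\leqslant s$ and $\cN_{W_j}$ for $j>2s$. Each fibre has the form $F(N_1\otimes\dots\otimes N_l)$ for an admissible collection. Each factor is either one of the $W_j$, or a module $N_Z$ attached to a vector bundle. By Proposition \ref{prop:stab} and Lemma \ref{lem:pol} the fibres are $\tilde H$-stable, so we obtain a morphism to $M_{S^{[n]}}$.

This morphism is \'etale by Lemmas \ref{lem:adm}(1) and \ref{lem:prod} and Propositions \ref{prop:defW} and \ref{prop:defZ}. At a reduced subscheme in $Y_i$, we apply Proposition \ref{prop:defW} with $d=1$ to each of its two points.

It is injective on closed points by Lemma \ref{lem:inj} and Proposition \ref{prop:defZ}. Here the order of the two points of a reduced subscheme is recovered from the attached diagrams whenever these differ. Hence it is an open embedding.

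Finally, $M_{2i}^{[1,2]}\to M_{2i}\times M_{2i}$ is proper, and its fibres are points or non-empty projective spaces. So $Y_i$ is connected, and it is projective if $M_{2i}$ is. This gives the last claim.
\end{proof}

\subsection{Three equal factors}

In Proposition \ref{prop:defZ}, noncommutative deformations played no role because algebras of rank two are commutative. In rank three, the algebra of upper triangular $2\times2$ matrices degenerates to $\CC[x,y]/(x,y)^2$, and this produces a second component. The modules below are related to the Galois closures of noncommutative rings studied in \cite{HS}.

\begin{proof}[Proof of Theorem \ref{thm:C}]
Let $\cU\subset M_{S^{[n]}}$ be the set of the $F_\lambda^\WW(E_\bullet)$ with pairwise non-isomorphic $E_j$. As in the proof of Theorem \ref{thm:A}, it is the image of a non-empty open subset of $\prod_jM_j$ under an \'etale map. So its closure $\overline\cU$ is an irreducible component. We will find an arc whose closed point lies in $\overline\cU$ and whose generic point does not.

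Put $M=M_1$, $O=\CC[[t]]$ and $K=\CC((t))$. Fix $[E]\in M$ and write $A=A_E$. By Grothendieck's existence theorem, applying Lemma \ref{lem:nc} modulo all powers of $t$ matches $O$-flat families with modules which are finite and free over $O$. This correspondence is exact and fully faithful.

\textsc{Step 1: two algebras of rank three.}
Choose a non-constant deformation $\cE'$ of $E$ over $O$, with generic fibre $E'$. By semicontinuity $\Ext^1(E',E_K)\neq0$. So there is an extension of $\cE'$ by the constant family $E_O$ which does not split over $K$. It corresponds to a representation
\[
\begin{pmatrix}\chi&*\\0&\chi'\end{pmatrix}\colon A\to\operatorname{Mat}_2(O)
\]
with $\chi\neq\chi'$ which does not split over $K$. Let $B$ be the $O$-span of its image. Then $B_K$ surjects onto the diagonal $K\times K$ and is not semisimple. So $B_K$ is the algebra of all upper triangular matrices, and $B$ is free of rank three.

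The algebra $B_0=B/tB$ is a continuous quotient of $A$, hence local. It is not generated by one element, since otherwise $B$ would be commutative by Nakayama's lemma. So $B_0\cong\CC[x,y]/(x,y)^2$, and $\Spec B_0$ is a subscheme of $M$ supported at $[E]$.

Since $M$ is smooth, the map $A\to B_0$ also lifts to the commutative algebra
\[
B'=O[x,y]/(x^2-tx,\;xy,\;y^2-ty).
\]
Its generic fibre $B'_K=K^3$ corresponds to three distinct points of $M(K)$.

\textsc{Step 2: two modules.}
Let $N'_K$ be the space of functions on the six orderings of these three points. It is the regular representation of $\sym_3$, and the invariant vector $1$ generates it over $(B'_K)^{\otimes3}$.

We construct a $B_K^{\otimes3}\rtimes\sym_3$-module $N_K$ with the same two properties. It has a basis $e_1,e_2,e_3,e'_1,e'_2,e'_3$, with $ge_j=e_{g(j)}$ and $ge'_j=\sgn(g)e'_{g(j)}$. The diagonal matrices act on $e_j$ through $\chi$ in position $j$ and through $\chi'$ in the other positions. On $e'_j$ they act through $\chi'$ in position $j$ and through $\chi$ in the other positions. The elementary matrix $\nu$ above the diagonal acts in position $i$ by
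\[
\nu_ie_j=\sgn(i,j,l)\,e'_l\quad\text{for }\{i,j,l\}=\{1,2,3\},\qquad\nu_ie_i=0,\qquad\nu_ie'_j=0.
\]
Here $\sgn(i,j,l)$ is the sign of the permutation $(1,2,3)\mapsto(i,j,l)$. These formulas are equivariant. The operator $\nu_i$ changes the character in position $i$ from $\chi'$ to $\chi$ and preserves the others, and all products $\nu_i\nu_j$ vanish. So $N_K$ is a module. It is the regular representation, and it is generated by $e_1+e_2+e_3$.

Let $\cN\subset N_K$ and $\cN'\subset N'_K$ be the submodules generated by the two invariant vectors over $B^{\otimes3}$ and $(B')^{\otimes3}$, with tensor products over $O$. Both are free of rank six over $O$.

\textsc{Step 3: the common special fibre.}
Each special fibre is the regular representation, and is generated over $B_0^{\otimes3}$ by its invariant line. The nilpotent invariant elements $\sum x_i$ and $\sum y_i$ kill this line. So both fibres are quotients of the graded ring
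\[
Q=B_0^{\otimes3}/(x_1+x_2+x_3,\;y_1+y_2+y_3).
\]
For $\{i,j,l\}=\{1,2,3\}$, the relations give $x_ix_j=-x_ix_l$. Hence all $x_ix_j$ vanish, and likewise all $y_iy_j$. They also give $x_iy_j=-x_ly_j=-x_iy_l$. So $Q$ has dimension at most $1,4,1$ in degrees $0,1,2$, and vanishes in higher degrees. Both special fibres are therefore equal to $Q$. Its graded pieces are the trivial representation, two copies of the standard representation, and the sign representation.

In the basis $x_1,x_2,y_1,y_2$ of $Q_1$, the only non-zero products are $x_1y_2=-x_2y_1$. So the multiplication $Q_1\times Q_1\to Q_2$ is non-degenerate, and every non-zero submodule contains $Q_2$. A proper submodule does not contain the trivial representation. A transposition thus has trace $-1$ on every proper non-zero submodule, and trace $0$ on $Q$. Hence $Q$ is stable.

\textsc{Step 4: the second component.}
Choose $[E_j]\in M_j$ for $j\geqslant4$ such that $E,E_4,\dots,E_k$ are pairwise non-isomorphic. By Proposition \ref{prop:stab} and Lemma \ref{lem:pol}, the bundle $F_0=F(Q\otimes W_4\otimes\dots\otimes W_k)$ is $\tilde H$-stable. The modules $\cN$ and $\cN'$ give two arcs $\Spec O\to M_{S^{[n]}}$ through $[F_0]$. The generic point of the arc of $\cN'$ lies in $\cU$, so $[F_0]\in\overline\cU$.

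Let $M^\circ\subset M_{S^{[n]}}$ be the open subscheme where $\Psi^{-1}(F)$ is a Gieseker semistable sheaf. It contains $\cU$ and both arcs. It maps to the Gieseker moduli space of $S^n$ by $F\mapsto\Psi^{-1}(F)$. The projective variety $\prod_jM_j$ maps to the same space by $E_\bullet\mapsto G_\lambda^\WW(E_\bullet)$. Its image is closed, so it contains the image of $\overline\cU\cap M^\circ$. Hence, at every geometric point $F$ of $\overline\cU\cap M^\circ$, the stable factors of $\Psi^{-1}(F)$ are permutations of a single box product.

At the geometric generic point of the arc of $\cN$, the stable factors include both
\[
E\boxtimes E'\boxtimes E'\boxtimes E_4^{\boxtimes\lambda_4}\boxtimes\cdots\qquad\text{and}\qquad E'\boxtimes E\boxtimes E\boxtimes E_4^{\boxtimes\lambda_4}\boxtimes\cdots,
\]
which come from $e_1$ and $e'_1$. They are not permutations of each other, because $E'\not\cong E$. So this point does not lie in $\overline\cU$, and $[F_0]$ lies on a second irreducible component.
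\end{proof}

\subsection{Example}\label{sub:example}

Let $S$ be a K3 surface with $\Pic S=\mathbb ZH$ and $H^2=2$. Let $M$ be the Gieseker moduli space with Mukai vector $(3,H,0)$. All its sheaves are slope stable, because $H$ generates $\Pic S$. It is a smooth connected projective fourfold \cite[Theorem 8.1]{Yos}. If $E^{\vee\vee}/E$ has length $\ell$, then the Mukai vector of $E^{\vee\vee}$ has square $2-6\ell\geqslant-2$. So $\ell=0$, and $M$ parametrises vector bundles. Moreover $\chi(E',E)=-2$, so $\Ext^1(E',E)\neq0$ for all $[E],[E']\in M$. Distinct members of $M$ form admissible collections, as they have the same slope.

Take all $M_j=M$ and all $W_j$ trivial. By Theorem \ref{thm:B}, the choice $\lambda=(n-1,1)$ gives the connected component $M^{[2]}$ for $n=2$, and $\Bl_\Delta(M\times M)$ for every $n\geqslant3$. By Theorem \ref{thm:C}, the choice $\lambda=(1,\dots,1)$ gives a reducible connected component for every $n\geqslant3$.

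\begin{thebibliography}{EGNO15}

\bibitem[BM01]{BM} L.~Breen and W.~Messing, \emph{Combinatorial differential forms}, Adv. Math. 164 (2001).

\bibitem[Bri77]{Bri} J.~Brian\c con, \emph{Description de $\mathrm{Hilb}^n\,\CC\{x,y\}$}, Invent. Math. 41 (1977).

\bibitem[BKR01]{BKR} T.~Bridgeland, A.~King and M.~Reid, \emph{The McKay correspondence as an equivalence of derived categories}, J. Amer. Math. Soc. 14 (2001).

\bibitem[EGNO15]{EGNO} P.~Etingof, S.~Gelaki, D.~Nikshych and V.~Ostrik, \emph{Tensor categories}, Amer. Math. Soc., 2015.

\bibitem[EM04]{EM} P.~Etingof and S.~Montarani, \emph{Finite dimensional representations of symplectic reflection algebras associated to wreath products}, arXiv:math/0403250.

\bibitem[FL99]{FL} B.~Feigin and S.~Loktev, \emph{On generalized Kostka polynomials and the quantum Verlinde rule}, Amer. Math. Soc. Transl. Ser. 2, 194 (1999).

\bibitem[Hai01]{Hai} M.~Haiman, \emph{Hilbert schemes, polygraphs and the Macdonald positivity conjecture}, J. Amer. Math. Soc. 14 (2001).

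\bibitem[HS20]{HS} W.~Ho and M.~Satriano, \emph{Galois closures of non-commutative rings and an application to Hermitian representations}, Int. Math. Res. Not. (2020).

\bibitem[Huy06]{Huy} D.~Huybrechts, \emph{Fourier--Mukai transforms in algebraic geometry}, Oxford Univ. Press, 2006.

\bibitem[HL10]{HL} D.~Huybrechts and M.~Lehn, \emph{The geometry of moduli spaces of sheaves}, 2nd ed., Cambridge Univ. Press, 2010.

\bibitem[Kaw18]{Kaw} Y.~Kawamata, \emph{On multi-pointed non-commutative deformations and Calabi--Yau threefolds}, Compos. Math. 154 (2018).

\bibitem[Kin94]{Kin} A.~King, \emph{Moduli of representations of finite-dimensional algebras}, Quart. J. Math. Oxford 45 (1994).

\bibitem[Kru18]{Kru} A.~Krug, \emph{Remarks on the derived McKay correspondence for Hilbert schemes of points and tautological bundles}, Math. Ann. 371 (2018).

\bibitem[KRZ24]{KRZ0} A.~Krug, F.~Reede and Z.~Zhang, \emph{A smooth but non-symplectic moduli of sheaves on a hyperk\"ahler variety}, arXiv:2409.08991.

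\bibitem[KRZ25]{KRZ} A.~Krug, F.~Reede and Z.~Zhang, \emph{Moduli spaces of generalised tautological bundles on Hilbert schemes}, arXiv:2510.11298.

\bibitem[Mar24]{Mar} E.~Markman, \emph{Rational Hodge isometries of hyper-K\"ahler varieties of $K3^{[n]}$ type are algebraic}, Compos. Math. 160 (2024).

\bibitem[OG24]{OG1} K.~O'Grady, \emph{Modular sheaves with many moduli}, arXiv:2407.18101.

\bibitem[OG26]{OG2} K.~O'Grady, \emph{HK manifolds of Type $K3^{[a^2+1]}$ as moduli spaces of projective bundles on HK manifolds of Type $K3^{[2]}$}, arXiv:2606.03775.

\bibitem[Oka98]{Oka} S.~Okada, \emph{Applications of minor summation formulas to rectangular-shaped representations of classical groups}, J. Algebra 205 (1998).

\bibitem[OV96]{OV} A.~Okounkov and A.~Vershik, \emph{A new approach to representation theory of symmetric groups}, Selecta Math. (N.S.) 2 (1996).

\bibitem[PS73]{PS} C.~Peskine and L.~Szpiro, \emph{Dimension projective finie et cohomologie locale}, Publ. Math. IH\'ES 42 (1973).

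\bibitem[Rin76]{Rin} C.~M.~Ringel, \emph{Representations of $K$-species and bimodules}, J. Algebra 41 (1976).

\bibitem[Sta16]{Sta} D.~Stapleton, \emph{Geometry and stability of tautological bundles on Hilbert schemes of points}, Algebra Number Theory 10 (2016).

\bibitem[Yos01]{Yos} K.~Yoshioka, \emph{Moduli spaces of stable sheaves on abelian surfaces}, Math. Ann. 321 (2001).

\end{thebibliography}

\end{document}
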